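\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand\kD{\mathcal{D}}
\newcommand\kC{\mathcal{C}}
\newcommand\kR{\mathcal{R}}
\newcommand\kG{\mathcal{G}}
\newcommand\ka{\mathfrak{a}}
\newcommand\cl{\overline{\mathfrak{a}_+}}
\newcommand\la{\lambda}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{Sharp asymptotics for the Heckman-Opdam Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Heckman-Opdam process, its infinite loop, and more generally its Doob transform by any hypergeometric function with real parameter, approach in total variation an explicit flat process living in a random Weyl chamber. The speed is $T^{-1/2}$, which is optimal, and the law of the chamber is computed. Every root system, positive multiplicity and starting point is allowed. We also treat the bridges between two arbitrary points. The main tool is a global two-sided estimate of the $W$-invariant heat kernel, which extends to all root systems the estimate recently obtained by Plewa in rank one.
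\end{abstract}

\noindent{\bf A.M.S. Classification:} 33C67, 35K08, 58J65, 60F17, 60J35, 60J60, 60J75.

\section{Introduction}

Brownian motion on a symmetric space of noncompact type escapes to infinity at linear speed. When it is forced to come back to its starting point after a very long time, its radial part becomes diffusive and forgets the multiplicities of the roots: after normalization one sees the intrinsic Brownian motion of the Weyl chamber. This was discovered by Anker, Bougerol and Jeulin \cite{ABJ} for the infinite loop and by Bougerol and Jeulin \cite{BJ} for the bridge. Later Papageorgiou \cite{Pa} studied the $L^1$ asymptotics of the semigroup of the loop. In \cite{S1} Schapira introduced the Heckman-Opdam processes, or HO-processes, which are defined for any positive multiplicity $k$ and may jump between the chambers. He proved that the normalized infinite loop (the $F_0$-process) and the normalized bridge around $0$ converge in distribution to the intrinsic Brownian motion and to its bridge, placed in a random chamber (Theorems 7.1 and 7.2 there). When $k_\alpha+k_{2\alpha}\ge 1/2$ he also obtained a law of large numbers and a central limit theorem for the HO-process itself. When $k\ge1/2$ he identified its Poisson boundary with the Weyl group \cite{S3}.

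Less is known about the transition densities. The $W$-invariant heat kernel was estimated sharply when one of its two arguments is $0$, by Anker, Ji and Ostellari on symmetric spaces \cite{AJ}, \cite{AO}, and by Schapira for all $k$ \cite{S2}. Graczyk and Sawyer, who had settled the complex case in type $A$, conjectured a formula for two arbitrary arguments and all root systems \cite{GS1}. Plewa \cite{Pl} observed that it needs a correction, and proved the corrected formula in rank one. The general problem is described as open by McSwiggen and Sahi \cite{MS}.

In this paper we consider, for any $k>0$ and any dominant $\la$, the Doob transform of the HO-process by the hypergeometric function $F_\la$. The loop corresponds to $\la=0$ and the HO-process to $\la=\rho$. Our main result, Theorem \ref{main}, says that its whole trajectory after time $T$, without any normalization, is within total variation distance $O(T^{-1/2})$ of the trajectory of an explicit flat process in an independent random chamber. This order is exact. From the starting point $x$, the chamber $w\ka_+$ is chosen with probability
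$$\frac{G_\la(w^{-1}x)}{|W|F_\la(x)},$$
where $G_\la$ is Opdam's function. The long time limit theorems of \cite{S1} follow, with no lower bound on $k$. The formula also shows that the chamber is in general not uniform, so that Theorem 7.1 of \cite{S1} has to be amended when $x\neq0$. Theorem \ref{bridge} is the analogue for bridges with arbitrary endpoints. On the way we prove the corrected conjecture of Graczyk and Sawyer for every root system (Theorem \ref{heat}). We deduce it from a monotonicity property of the heat kernel and from an estimate of $F_\la(x)$ which is uniform in both variables (Theorem \ref{hyper}). Such an estimate was known for fixed $\la$ \cite{S2}, \cite{NPP}, and uniformly in type $A$ and in rank one \cite{GS2}.

\section{Preliminaries}

Let $\kR$ be an integral root system, possibly not reduced, which spans a Euclidean space $\ka$ of dimension $n$. We write $\alpha(x)$ for $(\alpha,x)$. We denote by $r_\alpha$ the reflections, by $W$ the Weyl group, by $\kR^+$ the positive roots, by $\kR_0^+$ the indivisible ones, and by $\ka_+$ the open positive chamber. The simple roots are $\alpha_1,\dots,\alpha_n$, their dual basis is $\omega_1,\dots,\omega_n$, and $\sigma=\sum\omega_i$. For $x\in\ka$, $x^+$ is the point of $Wx\cap\cl$, and $d(x)=\min_i\alpha_i(x^+)$. We fix a $W$-invariant function $k>0$ on $\kR$ and set $m_\beta=k_\beta+k_{2\beta}$ for $\beta\in\kR_0^+$, with $k_{2\beta}=0$ if $2\beta\notin\kR$. Let
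$$\rho=\frac12\sum_{\alpha\in\kR^+}k_\alpha\alpha,\qquad \delta=\prod_{\alpha\in\kR^+}\Big|\sinh\frac\alpha2\Big|^{2k_\alpha},\qquad d\mu=\delta\,dx,\qquad b=\nabla\log\delta^{1/2}.$$
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if moreover $g\lesssim f$. Until the end of Section \ref{secheat} the constants depend only on $\kR$ and $k$.

The Dunkl-Cherednik operators can be written
\begin{equation}\label{T}
T_\xi f=\partial_\xi f+(b,\xi)f-\sum_{\alpha\in\kR^+}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}\,f\circ r_\alpha .
\end{equation}
The HO-process $(X_t,t\ge0)$, whose law from $x$ is $\pp_x$, is the Feller process with generator $\kD=\frac12(\sum_iT_{\xi_i}^2-|\rho|^2)$, where $(\xi_i)$ is an orthonormal basis. Explicitly,
$$\kD f=\frac12\Delta f+(b,\nabla f)+\sum_{\alpha\in\kR^+}j_\alpha\,(f\circ r_\alpha-f),\qquad j_\alpha=\frac{k_\alpha|\alpha|^2}{8\sinh^2(\alpha/2)}.$$
Let $G_\la$ be the analytic solution of $T_\xi G_\la=(\la,\xi)G_\la$, $\xi\in\ka$, with $G_\la(0)=1$, and let $F_\la=|W|^{-1}\sum_wG_\la\circ w$. One has $F_\rho=F_{-\rho}=1$. We use the following results of \cite{O} and \cite{S2}.
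\begin{enumerate}
\item $G_\la$ is entire in $\la$, positive for $\la\in\ka$, and $|G_\la|\le G_{\Re\la}$. It grows at most exponentially, as do its derivatives.
\item (\cite{S2}, Theorem 3.2.) With $s^-=\max(-s,0)$ and $\Pi(z)=\prod_{\beta\in\kR_0^+}(1+\beta(z)^-)$,
\begin{equation}\label{G0}
G_0(z)\asymp \frac{e^{-\rho(z^+)}}{\Pi(z)}\prod_{\beta\in\kR_0^+}(1+\beta(z^+)),\qquad z\in\ka.
\end{equation}
\item (\cite{S2}, Sections 4 and 5.) The semigroup $P_t$ of the HO-process preserves the Schwartz space $\kC(\ka)$, made of the smooth functions whose derivatives are all $O((1+|x|)^{-N}e^{-\rho(x^+)})$ for every $N$. On this space it is differentiable in $t$ and commutes with $W$ and with the $T_\xi$. It has a smooth symmetric kernel $p_t(x,y)\ge0$ with respect to $\mu$.
\end{enumerate}
The kernel of the radial process $X^+$ on $(\cl,\mu)$ is $p_t^W(x,y)=\sum_wp_t(wx,y)$.

Each function $f=\exp(c\sqrt{1+|x|^2})$ satisfies $\kD f\le C_cf$. Hence $\sup_{s\le t}|X_s|$ has all exponential moments, and Dynkin's formula applies to smooth functions whose derivatives grow at most exponentially. In particular, for all complex $\la$,
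\begin{equation}\label{eigen}
P_tG_\la=e^{tE_\la}G_\la,\qquad P_tF_\la=e^{tE_\la}F_\la,\qquad E_\la=\tfrac12((\la,\la)-|\rho|^2).
\end{equation}
The next lemma is a variant of one used in \cite{S2} to prove (\ref{G0}).

\begin{lem}\label{Pi}
Let $\alpha\in\kR_0^+$ and $z\in\ka$. Then $\Pi(r_\alpha z)\lesssim(1+|\alpha(z)|)^{|\kR|}\Pi(z)$. If $\alpha(z)\ge0$, then $\Pi(r_\alpha z)\ge(1+\alpha(z))\Pi(z)$, with equality when $\alpha$ is simple.
\end{lem}
\textbf{Proof of the lemma:} The first claim comes from $\beta(r_\alpha z)=\beta(z)-(\beta,\alpha^\vee)\alpha(z)$, where $\alpha^\vee=2\alpha/|\alpha|^2$. For the second, the roots $\beta>0$ with $r_\alpha\beta>0$ are permuted by $r_\alpha$, so their total contribution is the same at $z$ and at $r_\alpha z$. The other ones satisfy $(\beta,\alpha^\vee)>0$, hence $\beta(r_\alpha z)^-\ge\beta(z)^-$. Among them $\alpha$ gives the factor $1+\alpha(z)$, and it is the only one when it is simple. \hfill $\square$

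\section{Estimates of the hypergeometric functions}

Let $\la\in\cl$. Following the method of \cite{O} and \cite{S2}, we apply the maximum principle to the first order system satisfied by
$$R_w(x)=e^{-(\la,x)}\frac{G_\la(wx)}{G_0(wx)},\qquad w\in W,\ x\in\cl.$$
By (\ref{T}), the function $\psi=\delta^{1/2}G_\la$ satisfies
\begin{equation}\label{psi}
\partial_\xi\psi=(\la,\xi)\psi+\sum_{\alpha\in\kR^+}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}\,\psi\circ r_\alpha.
\end{equation}
We write this at $wx$ in the direction $w\xi$, for $\la$ and for $0$, and put $\alpha=\pm w\beta$. This gives, on $\ka_+$,
\begin{equation}\label{sys}
\partial_\xi R_w=-c_w(\xi)R_w+\sum_{\beta\in\kR^+}\frac{\beta(\xi)}{\beta(x)}\,\kappa_{w,\beta}\,(R_{wr_\beta}-R_w),
\end{equation}
where
$$c_w(\xi)=(\la,\xi-w\xi),\qquad \kappa_{w,\beta}(x)=\frac{k_\beta\beta(x)}{|1-e^{\mp\beta(x)}|}\,\frac{G_0(wr_\beta x)}{G_0(wx)},$$
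with the upper sign if $w\beta>0$ and the lower one otherwise. From (\ref{G0}) and Lemma \ref{Pi},
\begin{equation}\label{kappa}
0<\kappa_{w,\beta}\lesssim1,\qquad\text{and}\qquad\kappa_{w,\beta}\asymp1\ \text{ if $w\beta$ is a simple root}.
\end{equation}
For $\xi\in\cl$ we have $c_w(\xi)\ge0$ and $\beta(\xi)\ge0$. Therefore $R^*=\max_wR_w$ is nonincreasing in every direction of $\cl$.

\begin{lem}\label{dom}
For $x\in\cl$ and $w\in W$, $R_w(x)\lesssim R_1(x)/(1+c_w(x))$. In particular
\begin{equation}\label{GF}
G_\la(x)\asymp F_\la(x),\qquad\text{and}\qquad G_\la(wx)\lesssim\frac{F_\la(x)}{1+d(x)}\ \text{ if }w\ne1.
\end{equation}
\end{lem}
\textbf{Proof of the lemma:} Fix $x\in\ka_+$, and set $f_w(s)=R_w(sx)$, $f^*=\max_wf_w$ and $c_w=c_w(x)$. By (\ref{sys}),
$$f_w'=-c_wf_w+s^{-1}\sum_\beta\kappa_{w,\beta}(f_{wr_\beta}-f_w).$$
Thus $f_1'\ge-Cf_1/s$, so that $f_1(s')\lesssim f_1(s)$ for $s/4\le s'\le s$. Also $f_w'\le-c_wf_w+Cf^*/s$, and integration over $[s/4,s/2]$ gives
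\begin{equation}\label{heavy}
f_w(s/2)\lesssim \frac{f^*(s/4)}{sc_w}.
\end{equation}
Let $M=\max_{[0,1]}f^*/f_1$, which is finite, and let $0<s\le1$. By (\ref{heavy}) there is a constant $A$, depending only on $\kR$ and $k$, such that $f_w(s/2)\le\frac M2f_1(s)$ whenever $sc_w\ge A$.

Suppose now $sc_w<A$. A reduced decomposition of $w$ provides a chain $1=w_0,\dots,w_l=w$ such that $w_{i+1}=r_\alpha w_i=w_ir_\beta$, with $\alpha$ simple and $\beta=w_i^{-1}\alpha>0$. Then $c_{w_{i+1}}-c_{w_i}=\alpha^\vee(w_ix)\alpha(\la)\ge0$, and $\kappa_{w_i,\beta}\asymp1$. So for a suitable $C$ the functions $g_i(u)=e^{C(1+A)u/s}f_{w_i}(u)$ satisfy $g_l'\ge0$ and $g_i'\gtrsim g_{i+1}/s$ on $[s/2,s]$. Integrating $l$ times we get $f_w(s/2)\le C_Af_1(s)$.

Altogether $f^*(s)\le f^*(s/2)\le\max(M/2,C_A)f_1(s)$, whence $M\le C_A$. As $x$ is arbitrary, $R^*\lesssim R_1$ everywhere, and (\ref{heavy}) with $s=2$ gives the first claim. Then (\ref{GF}) follows from (\ref{G0}), since $\Pi(wx)\ge1+d(x)$ for $w\neq1$. \hfill $\square$

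\medskip
The second lemma is a Harnack principle at an arbitrary scale. The idea of passing through a wall comes from the local Harnack principle of \cite{S2}.

\begin{lem}\label{harnack}
Let $x\in\ka_+$, $\ell>0$, $S=\{i\mid\alpha_i(x)<\ell\}$, and let $W_S$ be generated by the $r_{\alpha_i}$, $i\in S$. Assume that $\alpha_i(\la)\le1/\ell$ for $i\in S$. If $0\le\alpha_i(\eta)\le\ell$ for all $i$, then $R_w(x+\eta)\asymp R_1(x)$ for all $w\in W_S$.
\end{lem}
\textbf{Proof of the lemma:} The upper bound is $R_w(x+\eta)\le R^*(x)\lesssim R_1(x)$. For the lower bound let $x^0=\sum_{i\notin S}\alpha_i(x)\omega_i$ and $\xi=x+\eta-x^0$. Then $\xi\in\cl$ and $|\xi|\lesssim\ell$. Consider $f(s)=\min_{w\in W_S}R_w(x^0+s\xi)$ for $0\le s\le1$. If $w\in W_S$, then $|\la-w^{-1}\la|\lesssim1/\ell$, so $c_w(\xi)\lesssim1$. At a minimizing $w$, the terms of (\ref{sys}) with $r_\beta\in W_S$ are nonnegative. The other roots satisfy $\beta(x^0)\ge\ell\gtrsim\beta(\xi)$. Hence $f'\ge-Cf$ almost everywhere. Since $W_S$ fixes $x^0$, we conclude that $f(1)\gtrsim f(0)=R_1(x^0)\gtrsim R^*(x^0)\ge R_1(x)$. \hfill $\square$

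\medskip
For $\beta\in\kR_0^+$ let $h_\beta(a)=a^{m_\beta}(1+a)^{1-m_\beta}$. This function is increasing, and $ah_\beta'(a)/h_\beta(a)\asymp1$. With the convention $1/0=\infty$, we set
$$H_\la(x)=\prod_{\beta\in\kR_0^+}h_\beta\Big(\beta(x)\wedge\frac1{\beta(\la)}\Big).$$
On $\ka_+$ we have $\delta^{1/2}\asymp e^{\rho}\prod_{\kR_0^+}(\beta/(1+\beta))^{m_\beta}$, and thus $\delta^{1/2}G_0\asymp H_0$.

\begin{theo}\label{hyper}
Uniformly in $\la\in\cl$ and $x\in\ka_+$,
$$F_\la(x)\asymp G_\la(x)\asymp e^{(\la,x)}\delta(x)^{-1/2}H_\la(x).$$
\end{theo}
\textbf{Proof of the theorem:} By continuity we may take $\la$ regular. We number the simple roots so that $\ell_i=1/\alpha_i(\la)$ is nondecreasing in $i$. Let $\Gamma=\delta^{1/2}e^{-\la}G_\la$ and $\Lambda=\Gamma/H_\la$, so that $\Lambda\asymp R_1H_0/H_\la$. Fix $x\in\ka_+$ and a number $N$ larger than all the $\ell_i$ and all the $\alpha_i(x)$. We raise the coordinates $\alpha_1(x),\dots,\alpha_n(x)$ to $N$ one after the other, and we check that $\Lambda$ changes each time by a bounded factor. Suppose that the first $j-1$ coordinates are equal to $N$.

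If the $j$-th coordinate is less than $\ell_j$, we first raise it to $\ell_j$. Lemma \ref{harnack} applies with $\ell=\ell_j$, because $S\subset\{j,\dots,n\}$. So $R_1$ changes by a bounded factor. The same is true of
$$\frac{H_0}{H_\la}=\prod_\beta \frac{h_\beta(\beta\vee\beta(\la)^{-1})}{h_\beta(\beta(\la)^{-1})}.$$
Indeed each $\beta$ varies by $O(\ell_j)$. Moreover $\beta\ge N$ if $\beta$ involves some $\alpha_i$ with $i<j$, and $\beta(\la)^{-1}\gtrsim\ell_j$ otherwise.

Next we raise the $j$-th coordinate, which is now at least $\ell_j$, to $N$. At a point $z$ of this segment, the roots with $\beta(\omega_j)>0$ satisfy $\beta(z)\ge\alpha_j(z)\ge\ell_j\ge1/\beta(\la)$. So $H_\la$ is constant. By (\ref{psi}), (\ref{kappa}) and Lemma \ref{dom}, and since $c_{r_\beta}(z)=\beta^\vee(z)\beta(\la)$,
$$0\le\partial_{\omega_j}\log\Gamma(z)=\sum_{\beta\in\kR^+}\frac{\beta(\omega_j)}{\beta(z)}\kappa_{1,\beta}\frac{R_{r_\beta}}{R_1}\lesssim\frac{\ell_j}{\alpha_j(z)^2}.$$
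The integral of the last term is at most $1$.

We have shown that $\Lambda(x)\asymp\Lambda(N\sigma)$ for all large $N$. Hence $\Lambda(x)\asymp\Lambda(x')$ for all $x,x'\in\ka_+$. Finally $\Lambda(x')\asymp1$ when $x'$ is close enough to $0$, because $G_\la(0)=1$. \hfill $\square$

\section{The heat kernel}\label{secheat}

Let $\gamma_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$. For $x,y\in\ka_+$ we set
$$K_t(x,y)=e^{|\rho|^2t/2}\,\delta(x)^{1/2}\delta(y)^{1/2}\,\frac{p^W_t(x,y)}{\gamma_t(x-y)},$$
and we define $\widetilde K_t$ in the same way with $p_t$ in place of $p_t^W$. We show that $\widetilde K_t$ is monotone, and then that it is comparable with $K_t$.

\begin{lem}\label{mono}
$\widetilde K_t$ is nondecreasing in each variable, in every direction $\xi\in\cl$.
\end{lem}
\textbf{Proof of the lemma:} Conjugating (\ref{T}) by the longest element of $W$, we get the operator
$$T^-_\xi f=\partial_\xi f+(b,\xi)f-\sum_{\alpha\in\kR^+}\frac{k_\alpha\alpha(\xi)}{e^\alpha-1}\,f\circ r_\alpha,$$
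which also commutes with $P_t$. Let $x_\xi$ be the multiplication by $(x,\xi)$. From the expression of $\kD$,
$$[\kD,x_\xi]f=\partial_\xi f+(b,\xi)f-\sum_{\alpha\in\kR^+}k_\alpha\alpha(\xi)\frac{\alpha(x)}{4\sinh^2(\alpha(x)/2)}\,f\circ r_\alpha.$$
Therefore $B:=T^-_\xi-[\kD,x_\xi]$ is given by
$$Bf=\sum_{\alpha\in\kR^+}k_\alpha\alpha(\xi)\,\chi(\alpha(x))\,f\circ r_\alpha,\qquad\chi(a)=\frac{(a-1)e^a+1}{(e^a-1)^2}.$$
Since $\chi\ge0$ on $\R$, the operator $B$ preserves positivity. Let $0\le f\in C_c^\infty(\ka)$ and
$$v(t)=tT^-_\xi P_tf+x_\xi P_tf-P_t(x_\xi f)\in\kC(\ka).$$
Then $v(0)=0$ and $(\partial_t-\kD)v=BP_tf$, so that $v(t)=\int_0^tP_{t-s}BP_sf\,ds\ge0$. As $f$ is arbitrary,
$$tT^-_\xi p_t(\cdot,y)(x)+(x-y,\xi)\,p_t(x,y)\ge0.$$
For $x\in\ka_+$ the reflection terms of $T_\xi^-$ are nonpositive. Dropping them leaves $\partial_\xi\widetilde K_t(\cdot,y)\ge0$, and the kernel is symmetric. \hfill $\square$

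\medskip
The next proof uses the maximum principle for systems in the form of an invariant convex set, as in \cite{W}.

\begin{lem}\label{same}
For $x,y\in\cl$, we have $p_t(x,y)\le p_t^W(x,y)\le2^{|W|}p_t(x,y)$.
\end{lem}
\textbf{Proof of the lemma:} On $\R^W$ consider the orthogonal projections $(A_\alpha U)_w=\frac12(U_w+U_{wr_\alpha})$ and the linear form $L_0(U)=U_1-2^{-|W|}\sum_wU_w$. Let $\Sigma$ be the closure of the set of all forms $L_0A_{\beta_1}\cdots A_{\beta_p}$, $p\ge0$. It is compact, and stable under $L\mapsto LA_\alpha$.

Let $e_1$ be the indicator of the identity. We claim that $L(e_1)\ge0$ for $L\in\Sigma$. Indeed $A_{\beta_1}\cdots A_{\beta_p}e_1$ is obtained from $e_1$ by repeatedly replacing two coordinates by their mean. The sum remains $1$ and the support never shrinks. The least positive coordinate decreases only when the support grows, and then at most by a factor $2$. So the coordinate at the identity remains at least $2^{-|W|}$.

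Take $0\le f\in C_c^\infty(\ka_+)$ and $U(t,x)=(P_tf(wx))_{w\in W}$. It suffices to show that $L(U(t,x))\ge0$ for all $L\in\Sigma$ and $x\in\cl$. If not, then for some $T,\epsilon>0$ the function $L(U(t,x))+\epsilon t$ has a negative minimum on $\Sigma\times[0,T]\times\cl$, at some point $(L,t_0,x_0)$. We have $t_0>0$, because $U(0,x)=f(x)e_1$.

The powers of the product of the $A_\alpha$ with $\alpha(x_0)=0$ converge to the average over the stabilizer of $x_0$. Composing $L$ with this average does not change the value at $(t_0,x_0)$. We may thus assume that $\varphi(t,x)=L(U(t,x))$ is invariant under this stabilizer. Then $\varphi(t_0,\cdot)$ has at $x_0$ a local minimum in $\ka$, and $\Delta\varphi\ge0$, $\nabla\varphi=0$ there. If $\alpha(x_0)=0$, then $\varphi\circ r_\alpha=\varphi$, and $\coth(\alpha/2)\partial_\alpha\varphi$ extends to $x_0$ with the value $2\partial^2_\alpha\varphi/|\alpha|^2\ge0$. For the other roots, the minimality with respect to $L$ gives
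$$\varphi(t_0,r_\alpha x_0)-\varphi(t_0,x_0)=2(LA_\alpha-L)(U(t_0,x_0))\ge0.$$
Hence $\kD\varphi(t_0,x_0)\ge0$. This is absurd, since $\kD\varphi=\partial_t\varphi\le-\epsilon$ at this point. \hfill $\square$

\begin{theo}\label{heat}
Uniformly in $t>0$ and $x,y\in\cl$, both $p_t^W(x,y)$ and $p_t(x,y)$ are comparable with
\begin{multline*}
t^{-\frac n2}\,e^{-\frac{|\rho|^2t}2-\rho(x+y)-\frac{|x-y|^2}{2t}}\\
\times\prod_{\beta\in\kR_0^+}(1+\beta(x))(1+\beta(y))\,\frac{\big(t+(1+\beta(x))(1+\beta(y))\big)^{m_\beta-1}}{\big(t+\beta(x)\beta(y)\big)^{m_\beta}}.
\end{multline*}
\end{theo}
\textbf{Proof of the theorem:} We may take $x,y\in\ka_+$. Let
$$\Theta_t(x,y)=\prod_{\beta\in\kR_0^+}\min\Big\{1,\frac{h_\beta(\beta(x))}{h_\beta\big(t/(\beta(y)+\sqrt t)\big)}\Big\}.$$
We will prove that
\begin{equation}\label{KTheta}
K_t(x,y)\asymp\Theta_t(x,y)\Theta_t(y,x).
\end{equation}
The function $\Theta$ changes by a bounded factor when $t$, $x$ or $y$ is doubled. Moreover $\Theta_t(x,x+y)\asymp\Theta_t(x,y)$. Indeed the two factors attached to $\beta$ are comparable if $\beta(x)\le\sqrt t$, and both equal $1$ otherwise. It follows that for $z\in\ka_+$,
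\begin{equation}\label{slow}
\Theta_t(x,z)\lesssim\Big(1+\frac{|z-x-y|}{\sqrt t}\Big)^C\Theta_t(x,y).
\end{equation}

We use three properties of $K_t$. By Lemmas \ref{mono} and \ref{same},
\begin{equation}\label{quasi}
K_t(x,y)\le2^{|W|}K_t(x+\xi,y+\eta),\qquad\xi,\eta\in\cl.
\end{equation}
The semigroup property reads
\begin{equation}\label{CK}
K_t(x,y)=\int_{\ka_+}K_{t/2}(x,z)K_{t/2}(y,z)\,\gamma_{t/4}\Big(z-\frac{x+y}2\Big)dz.
\end{equation}
With $\Phi_\la=\delta^{1/2}e^{-\la}F_\la$, the relation (\ref{eigen}) reads
\begin{equation}\label{tilt}
\Phi_\la(x)=\int_{\ka_+}K_t(x,z)\Phi_\la(z)\gamma_t(z-x-t\la)\,dz.
\end{equation}
We choose $\la=(y+\sqrt t\sigma)/t$ and set $H=\prod_\beta h_\beta(1/\beta(\la))$. By Theorem \ref{hyper}, $\Phi_\la(x)\asymp H\,\Theta_t(x,y)$, and $\Phi_\la\lesssim H$ everywhere. Since $1/\beta(\la)\le\sqrt t$, we also have $\Phi_\la(z)\asymp H$ when $d(z)\ge\sqrt t/2$.

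\emph{Upper bound.} We restrict the integral (\ref{tilt}) to the set $x+y+\sqrt t\sigma+\ka_+$, whose Gaussian measure is a positive constant. On this set $K_t(x,z)\gtrsim K_t(x,y)$ by (\ref{quasi}). Hence
\begin{equation}\label{half}
K_t(x,y)\lesssim\Theta_t(x,y).
\end{equation}
We insert (\ref{half}) in both factors of (\ref{CK}), and apply (\ref{slow}) with $x/2$, $y/2$ and $t/2$. This gives the upper bound in (\ref{KTheta}).

\emph{Lower bound.} By (\ref{tilt}),
$$\Theta_t(x,y)\lesssim\int_{\ka_+}K_t(x,z)\gamma_t(z-x-y-\sqrt t\sigma)\,dz.$$
By (\ref{half}) and (\ref{slow}), the region $|z-x-y|>M\sqrt t$ contributes at most half of this lower bound if $M$ is a large constant. So $K_t(x,z_0)\gtrsim\Theta_t(x,y)$ for some $z_0\in\ka_+$ with $|z_0-x-y|\le M\sqrt t$. We apply this with $x/2$, $y/2$ and $t/2$, and use (\ref{quasi}) in both variables. For a constant $M'$ we obtain
$$K_{t/2}(x,z)\gtrsim\Theta_t(x,y)\qquad\text{for all }z\in\tfrac12(x+y)+M'\sqrt t\sigma+\ka_+.$$
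By symmetry $K_{t/2}(y,z)\gtrsim\Theta_t(y,x)$ on the same set. Its Gaussian measure in (\ref{CK}) is a positive constant, and (\ref{KTheta}) is proved.

\emph{Explicit form.} Fix $\beta$, drop the index, and let $a\le a'$ be the two numbers $\beta(x)$ and $\beta(y)$. In view of the estimate of $\delta^{1/2}$, it remains to see that the factor of $\beta$ in (\ref{KTheta}) is comparable with
$$\Big(\frac{aa'}{t+aa'}\Big)^{m}\Big(\frac{(1+a)(1+a')}{t+(1+a)(1+a')}\Big)^{1-m}.$$
If $a'\le\sqrt t$, both are comparable with $h(a)h(a')/h(\sqrt t)^2$. If $a'\ge\sqrt t$, the factor is comparable with
$$\frac{h(a)}{h(a+t/a')}=\Big(\frac{aa'}{t+aa'}\Big)^{m}\Big(\frac{(1+a)a'}{t+(1+a)a'}\Big)^{1-m}.$$
In the last quotient we may replace $a'$ by $1+a'$. This is clear if $a'\ge1$. Otherwise $t\le a'$, and both quotients lie in $[1/2,1]$. \hfill $\square$

\section{The $F_\la$-process and its asymptotic behavior}

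We fix $\la\in\cl$. From now on the constants may depend on $\la$ and on the starting point $x\in\ka$. The $F_\la$-process $(Y_t,t\ge0)$ has the law $\pp^\la_x$, whose density with respect to $\pp_x$ up to time $t$ is $e^{-tE_\la}F_\la(X_t)/F_\la(x)$. We define $\widetilde\pp_x$ in the same way with $G_\la$. Since $\kD$ commutes with $W$,
\begin{equation}\label{mix}
\pp^\la_x=\sum_{w\in W}\nu_x(w)\;w\big(\widetilde\pp_{w^{-1}x}\big),\qquad\nu_x(w)=\frac{G_\la(w^{-1}x)}{|W|F_\la(x)}.
\end{equation}

Let $J=\{\beta\in\kR_0^+\mid\beta(\la)=0\}$ and $\pi=\prod_{\beta\in J}\beta$. The flat process $(I_t,t\ge0)$ is the diffusion in the closure of the cone $C_J=\{\beta>0,\ \beta\in J\}$ with generator
$$\kG=\tfrac12\Delta+(\la+\nabla\log\pi,\nabla).$$
We denote by $\Q_z$ its law from $z$. For $\la=0$ it is the intrinsic Brownian motion, and for regular $\la$ it is the Brownian motion with drift $\la$. Let $\mathfrak l$ be the Lie algebra of a compact group with Cartan subalgebra $\ka$ and positive roots $J$. By the formula for the radial part of the Laplacian (\cite{H}, Chapter II), $I_t$ is the radial part of $z+B_t+t\la$, where $B$ is a Brownian motion in $\mathfrak l$. The vector $\la$ is central and the radial projection is $1$-Lipschitz, so $|I_t-z-t\la|\le|B_t|$.

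\begin{theo}\label{main}
Let $k>0$, $\la\in\cl$ and $x\in\ka$. Let $I$ start from $0$, and let $w$ be independent of $I$, with law $\nu_x$. Denote by $\Delta(T)$ the total variation distance between the law of $(Y_t,t\ge T)$ under $\pp_x^\la$ and the law of $(wI_t,t\ge T)$. Then
$$\Delta(T)\lesssim T^{-1/2},\qquad T\ge1.$$
Moreover $\Delta(T)\asymp T^{-1/2}$ for every $x$ if $\la$ is singular, in particular if $\la=0$, and for every $x$ outside a bounded set if $\la$ is regular.
\end{theo}

We need three lemmas and a proposition. Set $\epsilon_t=t^{-1/2}$ if $J\ne\emptyset$, and $\epsilon_t=t^{-1}$ if $J=\emptyset$.

\begin{lem}\label{moments}
Let $Z_t=1+|Y_t^+-t\la|/\sqrt t$ and $p\ge0$. For $t\ge1$,
$$\E_x^\la[Z_t^p]\lesssim1,\qquad\E_x^\la\Big[\frac{Z_t^p}{1+d(Y_t)}\Big]\lesssim\epsilon_t,\qquad\E_x^\la\big[Z_t^pe^{-d(Y_t)}\big]\lesssim\epsilon_t^3.$$
The same bounds hold under $\widetilde\pp_x$, and $\widetilde\E_x[Z_t^p;Y_t\notin\ka_+]\lesssim\epsilon_t$.
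\end{lem}
\textbf{Proof of the lemma:} The Lebesgue density of $Y_t^+$ is
$$K_t(x^+,z)\Phi_\la(z)\gamma_t(z-x^+-t\la)/\Phi_\la(x^+),$$
understood as a limit if $x$ is singular. Write $z=t\la+\sqrt t\zeta$. The number $t/(\beta(z)+\sqrt t)$ is at least a constant times $\sqrt t/(1+|\zeta|)$ if $\beta\in J$, and $1/(1+|\zeta|)$ otherwise. Using also Theorem \ref{hyper} and $h_\beta(a)\le1+a$, we get
$$\frac{\Theta_t(x^+,z)}{\Phi_\la(x^+)}\lesssim\frac{(1+|\zeta|)^C}{t^{|J|/2}},\qquad\Theta_t(z,x^+)\lesssim\prod_{\beta\in J}\frac{1+\beta(z)}{\sqrt t},\qquad\Phi_\la(z)\lesssim\prod_{\beta\in J}(1+\beta(z)).$$
By (\ref{KTheta}) the density of $\zeta$ is thus at most a constant times $e^{-|\zeta|^2/4}\prod_{\beta\in J}t^{-1}(1+\sqrt t|\beta(\zeta)|)^2$. This proves the first bound.

For the other two we treat each simple root separately. If $\alpha_i\in J$, integration against this density gives $t^{-1/2}$ for $(1+\alpha_i)^{-1}$ and $t^{-3/2}$ for $e^{-\alpha_i}$. If $\alpha_i\notin J$, we use $e^{-\alpha_i(z)/3}\lesssim(1+\alpha_i(z))^{-1}\lesssim(1+|\zeta|^2)/t$. Finally, up to time $t$, the density of $\widetilde\pp_x$ with respect to $\pp^\la_x$ is a constant times $G_\la(Y_t)/F_\la(Y_t)$. It is bounded, and by (\ref{GF}) it is $O(1/(1+d(Y_t)))$ when $Y_t\notin\ka_+$. \hfill $\square$

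\medskip
Let $\Omega=\{z\in\ka_+\mid d(z)>1\}$. On the regular set,
\begin{equation}\label{conj}
\delta^{1/2}\kD(\delta^{-1/2}f)=\tfrac12\Delta f-\big(\tfrac12|\rho|^2+V\big)f+\sum_{\alpha\in\kR^+}j_\alpha\,f\circ r_\alpha,
\end{equation}
where $V=\frac12(\operatorname{div}b+|b|^2-|\rho|^2)+\sum j_\alpha$. On $\overline\Omega$ we have $|V|+\sum j_\alpha\lesssim e^{-d}$. The function
$$g=\frac{\delta^{1/2}G_\la}{\pi e^\la}$$
satisfies $g\asymp1$ on $\overline\Omega$, by Theorem \ref{hyper}. Since $\Delta(\pi e^\la)=|\la|^2\pi e^\la$, it follows from (\ref{conj}) and (\ref{GF}) that $|\kG g|\lesssim e^{-d}$ on $\Omega$.

\begin{lem}\label{couple}
There is $g_\infty>0$ such that, uniformly in $z\in\Omega$, we have $|g(z)-g_\infty|\lesssim1/d(z)$, and the total variation distance between $\widetilde\pp_z$ and $\Q_z$ on the whole time axis is $O(1/d(z))$.
\end{lem}
\textbf{Proof of the lemma:} We may assume $d(z)>2$. Let $\tau$ be the first time when $I_t\notin\Omega$ or $|I_t-z-t\la|\ge c(d(z)+t)$. The constant $c>0$ is chosen so small that $\beta(I_t)\ge\frac12(d(z)+t\beta(\la))$ for $t\le\tau$ and $\beta\in\kR_0^+\smallsetminus J$. We first show that
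\begin{equation}\label{green}
\Q_z(\tau<\infty)+\E_{\Q_z}\int_0^\tau e^{-d(I_t)}dt\lesssim\frac1{d(z)}.
\end{equation}
The probability that $|B_t|\ge c(d(z)+t)$ for some $t$ is exponentially small in $d(z)$. So is the contribution to the integral of the simple roots which are not in $J$. For the roots of $J$ we use
$$S=\frac{\partial_\sigma\pi}\pi=\sum_{\beta\in J}\frac{\beta(\sigma)}\beta.$$
The polynomial $\partial_\sigma\pi$ is harmonic and constant in the direction $\la$, so $\kG S=0$. Thus $S(I_{t\wedge\tau})$ is a bounded nonnegative martingale, which starts from $S(z)\lesssim1/d(z)$. It reaches $1$ with probability at most $S(z)$, and this bounds the probability of an exit through a wall $\{\alpha_i=1\}$ with $\alpha_i\in J$. Its expected bracket $\E\int_0^\tau|\nabla S|^2dt$ is $O(S(z))$. Since $|\nabla S|\gtrsim|\partial_\sigma S|\gtrsim S^2$, and $e^{-\alpha_i}\lesssim S^4$ for $\alpha_i\in J$, we obtain (\ref{green}).

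By It\^o's formula and (\ref{green}), $g(I_{t\wedge\tau})$ converges a.s., and the mean of its limit is $g(z)+O(1/d(z))$. Now $\limsup_t(g1_\Omega)(I_t)$ is a shift invariant function of a Euclidean Brownian motion with drift. It is therefore a.s. equal to a constant $g_\infty$ which does not depend on $z$. On $\{\tau=\infty\}$ we have $g(I_t)\to g_\infty$. This gives the first claim, and $g_\infty>0$ because $g\asymp1$.

Every jump from $\Omega$ leaves $\Omega$. So the HO-process killed on leaving $\Omega$ is the diffusion with drift $b$, killed at the boundary and at rate $\sum j_\alpha$. By (\ref{conj}) and Girsanov's theorem, on $\{\tau>t\}$ and up to time $t$, the density of $\widetilde\pp_z$ with respect to $\Q_z$ is $\exp(-\int_0^tV(I_s)ds)\,g(I_t)/g(z)$. The total variation distance on $[0,t]$ is therefore at most
$$\Q_z(\tau<\infty)+\E_{\Q_z}\int_0^\tau|V(I_s)|ds+\E_{\Q_z}\Big[\Big|1-\frac{g(I_t)}{g(z)}\Big|;\tau>t\Big].$$
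We let $t\to\infty$ and use (\ref{green}) and the first claim. \hfill $\square$

\begin{lem}\label{mean}
Let $\xi$ be a unit vector orthogonal to $J$. With a constant $C$ independent of $x$ and $t$,
$$\big|\widetilde\E_x(\xi,Y^+_t)-(\xi,x^++t\la)\big|\le C\,F_\la(x)/G_\la(x).$$
\end{lem}
\textbf{Proof of the lemma:} For small real $s$, we have $\la+s\xi\in\cl$ and $H_{\la+s\xi}\asymp H_\la$. By Theorem \ref{hyper} and the bound $|G_{\la'}|\le G_{\Re\la'}$, the holomorphic function $s\mapsto G_{\la+s\xi}(z)e^{-s(\xi,z^+)}$ is $O(F_\la(z))$ on a fixed disc around $0$, uniformly in $z\in\ka$. By Cauchy's inequality, $\dot G=\partial_sG_{\la+s\xi}|_{s=0}$ satisfies
$$|\dot G(z)-(\xi,z^+)G_\la(z)|\le CF_\la(z).$$
On the other hand, differentiating (\ref{eigen}) gives $e^{-tE_\la}P_t\dot G=\dot G+t(\la,\xi)G_\la$. We combine these two facts with $P_tF_\la=e^{tE_\la}F_\la$ and divide by $G_\la(x)$. \hfill $\square$

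\medskip
Let now $f$ be continuous on $\overline{C_J}$ with $|f|\le1$, let $T\ge2$, and set $u(s,z)=\E_{\Q_z}f(I_{T-s})$. This is the restriction to $\ka$ of the Gaussian convolution of a bounded invariant function on $\mathfrak l$. Hence its space derivatives of order $j$ are $O((T-s)^{-j/2})$. By invariance, the vector $a=\nabla u(0,0)$ is orthogonal to $J$.

\begin{prop}\label{marginal}
Uniformly in $f$,
$$\widetilde\E_xf(Y_T^+)=\E_{\Q_0}f(I_T)+\big(a,\widetilde\E_xY^+_{T/2}-\tfrac T2\la\big)+O(\epsilon_T).$$
\end{prop}
\textbf{Proof of the proposition:} Let $v(s,z)=u(s,z)-u(0,0)-(a,z-s\la)$. Both $u$ and $v$ are annihilated by $\partial_s+\kG$. The function $u(s,z+s\la)$ is the restriction of a solution of the backward heat equation on $\mathfrak l$, so Taylor's formula gives
\begin{equation}\label{taylor}
|v(s,z)|+|\nabla v(s,z)|\lesssim\frac{s+|z-s\la|^2}T,\qquad1\le s\le T/2.
\end{equation}
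Let $\chi=\prod_i\chi_0(\alpha_i)$, where $\chi_0$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\varphi=u$ or $v$, let $\Psi=\delta^{-1/2}\pi e^\la\chi\varphi$, extended by $0$ outside $\Omega$, and let
$$M_\varphi(s)=\frac{e^{-sE_\la}P_s\Psi(s,\cdot)(x)}{G_\la(x)}=\widetilde\E_x\Big[\frac{\chi\varphi}g(s,Y_s);Y_s\in\Omega\Big].$$
By (\ref{conj}), on $\ka_+$,
$$(\partial_s+\kD-E_\la)\Psi=\frac{G_\la}g\big[\varphi\,\kG\chi+(\nabla\chi,\nabla\varphi)-V\chi\varphi\big],$$
and the derivatives of $\chi$ are supported in $\{1\le d\le2\}$. At a point $z\notin\ka_+$ the left side equals $\sum j_\alpha(z)\Psi(s,r_\alpha z)$, and only the terms with $r_\alpha z=z^+\in\Omega$ can be nonzero. In both cases it is $O\big(F_\la(z)e^{-d(z)}(|\varphi|+|\nabla\varphi|)(s,z^+)\big)$. By Dynkin's formula,
$$|M_\varphi'(s)|\lesssim\E^\la_x\big[e^{-d(Y_s)}(|\varphi|+|\nabla\varphi|)(s,Y_s^+)\big].$$
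Lemma \ref{moments} and (\ref{taylor}) then give
$$|M_u(T)-M_u(T/2)|\lesssim\epsilon_T^3\int_{T/2}^T\big(1+(T-s)^{-1/2}\big)ds\lesssim\epsilon_T,$$
$$|M_v(T/2)|\lesssim\frac1T+\int_1^{T/2}\epsilon_s^3\,\frac sT\,ds\lesssim\epsilon_T.$$
By Lemma \ref{couple}, $g_\infty\chi/g=1+O(1/(1+d))$ on $\ka_+$. Using Lemma \ref{moments} again,
$$g_\infty M_\varphi(s)=\widetilde\E_x\varphi(s,Y_s^+)+O(\epsilon_T)$$
for $(\varphi,s)=(u,T)$, $(u,T/2)$ and $(v,T/2)$. Thus $\widetilde\E_xf(Y_T^+)=\widetilde\E_xu(T/2,Y^+_{T/2})+O(\epsilon_T)$, and $\widetilde\E_xv(T/2,Y^+_{T/2})=O(\epsilon_T)$. The definition of $v$ yields the result. \hfill $\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{main}:} We have $|a|\lesssim T^{-1/2}$. By Proposition \ref{marginal} and Lemma \ref{mean}, the law of $Y_T^+$ under $\widetilde\pp_x$ is within $O(T^{-1/2})$ of the law of $I_T$ under $\Q_0$. By Lemma \ref{moments} the same is true of $Y_T$, and
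$$\widetilde\pp_x(Y_T\notin\Omega)+\widetilde\E_x[1/d(Y_T);Y_T\in\Omega]\lesssim T^{-1/2}.$$
The Markov property at time $T$ and Lemma \ref{couple} show that $\widetilde\pp_x$ and $\Q_0$ are within $O(T^{-1/2})$ on $[T,\infty)$. With (\ref{mix}) this proves the upper bound. Since $I_t\in\ka_+$ for all large $t$, we also see that $\pp^\la_x$-a.s. the process ends in one chamber $w_\infty\ka_+$, and that $w_\infty$ has law $\nu_x$.

The function $\Delta$ is nonincreasing, so it suffices to prove the lower bounds for large $T$. Assume first that $J$ contains a simple root $\alpha$. Consider the event that the chamber at time $T$ is not the final one. For $wI$ its probability is $\Q_0(I_T\notin\ka_+)$, which is exponentially small. For $Y$, by the Markov property, it is
$$\E_x^\la\Big[1-\frac{G_\la(Y_T^+)}{|W|F_\la(Y^+_T)}\Big]\ge\E_x^\la\Big[\frac{G_\la(r_\alpha Y_T^+)}{|W|F_\la(Y_T^+)}\Big].$$
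Take $\ell=M\sqrt T$ with $M$ a large constant. By Lemma \ref{moments}, for large $T$, with probability at least $1/2$ the simple roots which are less than $\ell$ at $Y_T^+$ are exactly those of $J$. Lemma \ref{harnack} then gives $R_{r_\alpha}(Y_T^+)\asymp R_1(Y_T^+)$. By (\ref{G0}) and (\ref{GF}) the last quotient is comparable with $1/(1+\alpha(Y_T^+))\gtrsim T^{-1/2}$, as wanted.

Assume now that $J=\emptyset$. Take $\xi=x^+/|x|$ and $f(z)=\sin((\xi,z-T\la)/\sqrt T)$, so that $a=(eT)^{-1/2}\xi$. We average Proposition \ref{marginal} and Lemma \ref{mean} according to (\ref{mix}), and get
$$\E^\la_xf(Y_T^+)-\E_{\Q_0}f(I_T)\ge(eT)^{-1/2}(|x|-C)-O(1/T),$$
where $C$ does not depend on $x$. Since $(wI_T)^+=I_T$ except with exponentially small probability, the lower bound holds when $|x|>C$. \hfill $\square$

\begin{cor}\label{clt}
Under $\pp^\la_x$, almost surely, the process stops jumping, it ends in a chamber $w_\infty\ka_+$, and $Y_t/t\to w_\infty\la$. When $T\to\infty$, the pair formed by $w_\infty$ and
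$$\Big(\frac{w_\infty^{-1}Y_{tT}-tT\la}{\sqrt T},\ t\ge0\Big)$$
converges in distribution in $W\times\D(\R^+,\ka)$ to $\nu_x\otimes\mathrm{Law}(I_t-t\la,\ t\ge0)$, where $I_0=0$.
\end{cor}
\textbf{Proof of the corollary:} The almost sure statements are tail events which hold for $wI$. For the last one, fix $T_0$ and couple $Y$ with $wI$ so that they agree on $[T_0,\infty)$ with probability $1-\Delta(T_0)$. On that event $w_\infty=w$. The paths on $[0,T_0]$ are bounded and disappear in the normalization, and $I_t-t\la$ is invariant under Brownian scaling. It remains to let $T_0\to\infty$. \hfill $\square$

\begin{rem}\emph{
\begin{enumerate}
\item For $\la=0$ and $x=0$ the law $\nu_x$ is uniform, and we recover Theorem 7.1 of \cite{S1}. That theorem asserts that the chamber is uniform for every $x$. This cannot hold, since $\nu_x(1)\ge1-C/(1+d(x))$ for $x\in\ka_+$ by (\ref{GF}). The computation in \cite{S1} concerns the process $Y$ started from $x/\sqrt T$.
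\item For $\la=\rho$ we get the law of large numbers and the central limit theorem of Proposition 5.3 in \cite{S1}, for all $k>0$. Moreover a bounded harmonic function $f$ satisfies $f(x)=\sum_w\nu_x(w)\E_{\Q_0}f(wI_T)+O(T^{-1/2})$. Letting $T\to\infty$ along a subsequence, we see that $f$ is a combination of the functions $G_\rho\circ w^{-1}$. These are independent by (\ref{GF}). So the space of bounded harmonic functions has dimension $|W|$ for all $k>0$, as was expected in \cite{S3}.
\end{enumerate}}
\end{rem}

\section{The bridges}

In this section $\la=0$ and $D=n+2|\kR_0^+|$. Under $\Q_0$, the density of $I_t$ with respect to $\pi^2dz$ on $\ka_+$ is $i_t(z)=c_0t^{-D/2}e^{-|z|^2/2t}$. The intrinsic bridge of length $T$ from $0$ to $0$ has density $i_{T-t}(I_t)/i_T(0)$ with respect to $\Q_0$ up to time $t<T$.

\begin{theo}\label{bridge}
Let $x,y\in\ka$ and $0<\epsilon<1/2$. Let $w$ be independent of the intrinsic bridge, with law proportional to $G_0(w^{-1}x)G_0(w^{-1}y)$. On the time interval $[\epsilon T,(1-\epsilon)T]$, the HO-bridge of length $T$ from $x$ to $y$ is within total variation distance $O(T^{-1/2})$ of the image under $w$ of the intrinsic bridge of length $T$. The normalized bridge $(X_{tT}/\sqrt T,\ 0\le t\le1)$ converges in distribution to the image under $w$ of the intrinsic bridge of length $1$. Moreover, for a constant $c>0$ depending only on $\kR$ and $k$,
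$$p_T(x,y)=c\,T^{-D/2}e^{-|\rho|^2T/2}\Big(\sum_{w\in W}G_0(wx)G_0(wy)+O(T^{-1/2})\Big).$$
\end{theo}
\textbf{Proof of the theorem:} The $F_0$-process has the symmetric density
$$q_t(x,z)=e^{|\rho|^2t/2}\frac{p_t(x,z)}{F_0(x)F_0(z)}$$
with respect to $F_0^2d\mu$. By Theorem \ref{heat}, for $t\ge1$, both $q_t(x,z)$ and $q_t(y,z)$ are $O(t^{-D/2})$ uniformly in $z$. Let $c_1=(|W|/g_\infty)^2$. By Lemma \ref{couple}, (\ref{G0}) and (\ref{GF}), we have on $\ka_+$
$$|c_1F_0^2\delta-\pi^2|\lesssim\frac1{1+d}\prod_{\beta\in\kR_0^+}(1+\beta)^2.$$
Define $\bar q_t(z)=c_1\nu_y(w)i_t(z^+)$ for $z\in w\ka_+$. Theorem \ref{main} and the last inequality show that $q_t(y,\cdot)-\bar q_t$ is $O(t^{-1/2})$ in $L^1(F_0^2d\mu)$.

On $[\epsilon T,(1-\epsilon)T]$, the law of the bridge multiplied by $q_T(x,y)$ is the measure
$$q_{\epsilon T}(y,Y_{(1-\epsilon)T})\cdot\pp^0_x.$$
We replace first $q_{\epsilon T}(y,\cdot)$ by $\bar q_{\epsilon T}$. Since $q_{(1-\epsilon)T}(x,\cdot)\lesssim T^{-D/2}$, the error is $O(T^{-D/2-1/2})$ in total variation. We replace next $\pp^0_x$ by $\sum_w\nu_x(w)\,w(\Q_0)$. Since $\bar q_{\epsilon T}\lesssim T^{-D/2}$, Theorem \ref{main} gives an error of the same order. The resulting measure is $c_0c_1T^{-D/2}$ times the sum of the images of the intrinsic bridge under the elements $w$, with weights $\nu_x(w)\nu_y(w)$. Its total mass gives the expansion of $p_T(x,y)$. Dividing by this mass gives the first claim.

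By scaling, the normalized bridge converges on each interval $[\epsilon,1-\epsilon]$. On $[0,T/2]$ the bridge has the bounded density $q_{T/2}(y,Y_{T/2})/q_T(x,y)$ with respect to $\pp_x^0$. So by Corollary \ref{clt}, $\sup_{t\le\epsilon T}|X_t|/\sqrt T$ tends to $0$ in probability when $T\to\infty$ and then $\epsilon\to0$. Time reversal gives the same at the other end, and the convergence on $[0,1]$ follows. \hfill $\square$

\begin{rem}\emph{For $x=y=0$, the convergence in distribution is Theorem 7.2 of \cite{S1}. We do not claim that the rate in Theorem \ref{bridge} is optimal. For $x$ and $y$ in different chambers, Theorem \ref{heat} gives only the upper bound $p_t(x,y)\le p^W_t(x^+,y^+)$.}
\end{rem}

\end{document}
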